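\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm,amstext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\vb}{{\rm vb}_1}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Betti numbers in towers of soluble groups]{Bounded and unbounded betti numbers in towers of finitely presented soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for $p$ odd, the torsion-free rank of $H_1(M,\Z_p)$ is bounded as $M$ runs through the open subgroups of a finitely presented pro-$p$ group that is abelian-by-nilpotent-by-abelian-by-finite. This covers all soluble groups of derived length at most $3$, and we show that it fails in derived length $4$. We also construct a finitely presented soluble discrete group with infinite virtual first betti number, disproving a conjecture of Bridson and Kochloukova.
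\end{abstract}

\maketitle

\section{Introduction}

In \cite{BK1} Bridson and Kochloukova proved that a finitely presented nilpotent-by-abelian-by-finite group $G$ has finite {\em virtual first betti number}
$$\vb(G)=\sup\{\dim_\Q H_1(M,\Q)\mid M\le G\text{ of finite index}\},$$
and they conjectured that the same holds for every finitely presented soluble group. In \cite{BK2} they proved the pro-$p$ version of their theorem. For a pro-$p$ group $G$ the invariant is
$$\vb(G)=\sup\{\rk H_1(M,\Z_p)\mid M\le G\text{ open}\},$$
where $\rk B=\dim_{\Q_p}B\otimes_{\Z_p}\Q_p$. In this paper we enlarge the class of pro-$p$ groups for which $\vb$ is known to be finite, and we show that the conjecture is false both for pro-$p$ groups and for discrete groups.

Later work has mainly concerned higher homology, under stronger finiteness hypotheses. Kochloukova and Mokari \cite{KM} treated abelian-by-polycyclic groups, Mirzaii and Mokari \cite{MM} treated nilpotent-by-abelian groups, and Kochloukova and Pinto \cite{KP} treated nilpotent-by-abelian pro-$p$ groups. For an arbitrary finitely presented soluble pro-$p$ group $G$, a theorem of Wilson \cite{Wilson} bounds the number of generators $d(M)$ of an open subgroup, and hence $\rk H_1(M,\Z_p)$, by a constant multiple of $[G:M]^{1/2}$.

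Our first result allows one to disregard an abelian normal subgroup. The quotient need not be finitely presented or soluble. Characters of pro-$p$ groups are understood to have open kernel.

\begin{thmA}\label{A}
Let $G$ be a finitely presented pro-$p$ group and let $A$ be a closed abelian normal subgroup. If $p=2$, assume that $G/A$ has only finitely many real-valued irreducible characters. If $\vb(G/A)$ is finite, then so is $\vb(G)$.
\end{thmA}

The proof counts invariant alternating forms. The idea of controlling $\vb$ by coinvariants in the second homology of a normal subgroup is present in Jaikin-Zapirain's treatment of the discrete metabelian case, as reported in \cite{BK2}. By combining Theorem \ref{A} with the results of \cite{BK2} we obtain the following.

\begin{corA}\label{B}
Let $G$ be a finitely presented pro-$p$ group. Then $\vb(G)$ is finite in each of the following cases:

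{\rm(i)} $p$ is odd and $G$ is abelian-by-nilpotent-by-abelian-by-finite, for example soluble of derived length at most $3$;

{\rm(ii)} $G$ has a closed abelian normal subgroup with quotient of finite rank.
\end{corA}

The next theorem shows that one cannot replace $3$ by $4$ in (i), nor ``abelian'' by ``nilpotent of class $2$'' in (ii). It also shows that the exponent $1/2$ in Wilson's bound is optimal even for the torsion-free rank.

\begin{thmA}\label{C}
For every prime $p$ there is a finitely presented pro-$p$ group $G=N\rtimes Q$, with $N$ nilpotent of class at most $2$ and $Q$ metabelian of finite rank, that has open normal subgroups $M_k$ $(k\ge1)$ with
$$[G:M_k]=p^{2k-1}\qquad\text{and}\qquad \rk H_1(M_k,\Z_p)\ge p^k .$$
In particular, $G$ is soluble of derived length at most $4$ and $\vb(G)=\infty$.
\end{thmA}

The relators of this group include convergent infinite products, which are not available in a discrete group. A different construction disproves the conjecture in its original form.

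\begin{thmA}\label{D}
There is a finitely presented, residually finite, soluble discrete group $\Gamma$ of derived length at most $4$ with $\vb(\Gamma)=\infty$.
\end{thmA}

The authors of \cite{BK1} point out that they knew of no finitely presented group with $\vb=\infty$ that is not large (a group is large if a subgroup of finite index maps onto a non-abelian free group). The group $\Gamma$ is an amenable example.

For odd $p$, then, the least derived length of a finitely presented soluble pro-$p$ group with $\vb=\infty$ is exactly $4$. For pro-$2$ groups and for discrete groups the least derived length is $3$ or $4$, and we do not decide which.

\section{Preliminaries}

\subsection{Conventions}
Subgroups of pro-$p$ groups are closed, and generation in such groups is topological. We write $H'$ for the commutator subgroup of $H$ and $Z(H)$ for its centre. The first betti number does not decrease on passing to a subgroup of finite index. So $\vb$ is unchanged by such a passage, and it can be computed from any cofinal family of subgroups of finite index.

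We refer to \cite[Chapters 3 and 4]{DDMS} for pro-$p$ groups of finite rank. These groups are finitely presented, they have open normal uniform subgroups, and evidently they have finite $\vb$.

\subsection{Two results from the literature}

\begin{theorem}[{\cite[Proposition A and Theorem C]{BK2}}]\label{t:BK}
Let $G$ be a finitely generated pro-$p$ group.

{\rm(i)} If $G$ is finitely presented and soluble, then $\sup_{G/H\cong\Z_p}d(H)<\infty$.

{\rm(ii)} If $G$ is nilpotent-by-(torsion-free abelian) and $\sup_{G/H\cong\Z_p}d(H)<\infty$, then $\vb(G)<\infty$.
\end{theorem}

For a finitely generated abelian group $T$ and $\chi\in\Hom(T,\R)$, let $T_\chi$ be the monoid $\{t\in T\mid\chi(t)\ge0\}$.

\begin{theorem}[Bieri and Strebel \cite{BS}]\label{t:BS}
Let $P$ be a finitely generated $\Z T$-module. If, for each $\chi\neq0$, the module $P$ is finitely generated over $\Z T_\chi$ or over $\Z T_{-\chi}$, then $P\rtimes T$ is finitely presented.
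\end{theorem}

\subsection{The Hantzsche--Wendt group}\label{s:HW}
Let $K$ be the group of isometries of $\R^3$ generated by
\begin{align*}
\alpha(x,y,z)&=(x+\tfrac12,\ -y+\tfrac12,\ -z),\\
\beta(x,y,z)&=(-x,\ y+\tfrac12,\ -z+\tfrac12),\\
\gamma(x,y,z)&=(-x+\tfrac12,\ -y,\ z+\tfrac12).
\end{align*}
This is the fundamental group of the closed orientable flat $3$-manifold of Hantzsche and Wendt \cite{HW}. We have $\alpha\beta\gamma=1$, and $\alpha^2,\beta^2,\gamma^2$ generate the translation subgroup $\Z^3$, which has index $4$. Thus $K$ is finitely presented and metabelian. Each generator inverts the squares of the other two, so $K/K'$ is a finite $2$-group. By Poincar\'e duality,
\begin{equation}\label{H2}
H_2(K,\Z)\cong H^1(K,\Z)=0 .
\end{equation}

Cyclic permutation of the coordinates induces an automorphism $\sigma$ of $K$ of order $3$ that permutes $\alpha,\beta,\gamma$ cyclically. In $K/[K,\sigma]$ we have $\alpha=\beta=\gamma$ and $\alpha^3=1$. Since $K/K'$ is a $2$-group, it follows that $[K,\sigma]=K$. Likewise $[K,\sigma^2]=K$.

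\begin{lemma}\label{l:cube}
The group $K^3$ is generated by the elements $\Delta_j(k)=(k,k^{\sigma^j},k^{\sigma^{2j}})$ with $k\in K$ and $j\in\F_3$.
\end{lemma}

\begin{proof}
The subgroup $S$ that they generate is invariant under cyclic permutation of the factors, and it contains $\Delta_0(k)^{-1}\Delta_1(k)=(1,[k,\sigma],[k,\sigma^2])$. So the elements of $S$ that are trivial in one given coordinate project onto $K$ in each of the other two. Taking commutators, we get $(K')^3\le S$.

On the finite group $K/K'$, written additively, $\sigma-1$ is surjective and hence bijective. Therefore $1+\sigma+\sigma^2=0$ and $\sum_j\Delta_j(k)=(3k,0,0)$. As $3$ is invertible on $K/K'$, the group $S$ maps onto $(K/K')^3$.
\end{proof}

\section{Proofs of Theorem A and Corollary B}

Let $G$ and $A$ be as in Theorem \ref{A}, and fix a pro-$p$ presentation of $G$ with generators $x_1,\dots,x_d$ and $r$ relators. For an open normal subgroup $U$ put $V_U=H_1(U,\Z_p)\otimes_{\Z_p}\Q_p$, and let $W_U$ be the subspace spanned by the image of $A\cap U$. These are semisimple $\Q_p[G/U]$-modules, and $A$ acts trivially on $W_U$. Since $V_U/W_U\cong H_1(UA/A,\Z_p)\otimes_{\Z_p}\Q_p$, we have
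\begin{equation}\label{split}
\dim V_U\le\dim W_U+\vb(G/A).
\end{equation}

\begin{lemma}\label{l:forms}
The space of coinvariants $(\bigwedge^2W_U)_G$ has dimension at most $r$.
\end{lemma}

\begin{proof}
Write $W=W_U$, $\overline G=G/U$ and $Z=(\bigwedge^2W)_G$. Let $\pi:U\to W$ be the composition of the natural map $U\to V_U$ with a $G$-equivariant projection onto $W$. The push-out of $U\to G\to\overline G$ along $\pi$ splits, because $H^2(\overline G,W)=0$. So there is a continuous homomorphism $G\to W\rtimes\overline G$, $g\mapsto(u(g),\overline g)$, with $u|_U=\pi$.

Make $H=W\times Z$ into a group by
$$(w,z)(w',z')=(w+w',\ z+z'+w\wedge w').$$
Then $\overline G$ acts on $H$ through the first coordinate, and $Z$ is central in $H\rtimes\overline G$. Choose a $\overline G$-invariant lattice $L\subset W$ containing all $u(x_i)$, and let $L_0\subset Z$ be the image of $\bigwedge^2L$. The elements $((u(x_i),0),\overline x_i)$ lie in the pro-$p$ group $(L\times L_0)\rtimes\overline G$, so they define a homomorphism from the free pro-$p$ group on the $x_i$.

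This homomorphism sends the relators into $Z$, where they span a subspace $Z_0$ of dimension at most $r$. We thus obtain a homomorphism $G\to(H/Z_0)\rtimes\overline G$. For $a,a'\in A\cap U$, it sends $[a,a']=1$ to the class of $2\,\pi(a)\wedge\pi(a')$. Since $\pi(A\cap U)$ spans $W$, it follows that $Z_0=Z$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}.}
Let $c$ be the number of real-valued irreducible characters of $G/A$. If $p$ is odd then $c=1$, by Burnside's theorem on groups of odd order. If $p=2$ then $c$ is finite by hypothesis.

Write $W_U=\bigoplus_iS_i^{m_i}$, with the $S_i$ simple and pairwise non-isomorphic. Over $\overline{\Q}_p$, the constituents of $S_i$ are the Galois conjugates of an irreducible character $\chi_i$ of $G/A$. The $p$-power cyclotomic polynomials are irreducible over $\Q_p$, so the dual character $\overline\chi_i$ is one of these conjugates. Hence $(S_i\otimes S_i)_G\ne0$, and if $\chi_i\neq\overline\chi_i$ then also $(\bigwedge^2S_i)_G\neq0$. Now $\bigwedge^2W_U$ has the direct summand
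$$\bigoplus_i\Big(\textstyle\bigwedge^2S_i\ \oplus\ (S_i\otimes S_i)^{m_i-1}\Big).$$
By Lemma \ref{l:forms}, each $m_i$ is at most $r+1$, and at most $r$ of the $\chi_i$ are not real. So the length of the $G$-module $W_U$ is at most $(r+1)(r+c)$.

Choose $U$ for which this length is maximal. If $U_1\le U$ is open and normal in $G$, then $A\cap U_1$ has finite index in $A\cap U$, so the natural map $W_{U_1}\to W_U$ is onto. By maximality it is an isomorphism. Now (\ref{split}) gives $\vb(G)\le\dim W_U+\vb(G/A)$.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{B}.}
Open subgroups of $G$ are finitely presented, so we are free to pass to one.

In case (i) we may assume that $G$ has an abelian normal subgroup $A$ with $G/A$ nilpotent-by-(torsion-free abelian). The conclusion of Theorem \ref{t:BK}(i) holds for $G$ and is inherited by $G/A$. So $\vb(G/A)<\infty$ by Theorem \ref{t:BK}(ii), and Theorem \ref{A} applies.

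In case (ii) we may assume that the quotient $Q=G/A$ is uniform. It remains to check the hypothesis of Theorem \ref{A} when $p=2$. Put $Q_i=Q^{2^{i-1}}$. Then $[Q_i,Q]\le Q_{i+2}$, and squaring induces isomorphisms $Q_i/Q_{i+1}\to Q_{i+1}/Q_{i+2}$. So an element of $Q_i\smallsetminus Q_{i+1}$ is not conjugate to its inverse modulo $Q_{i+2}$. Hence all real conjugacy classes of $Q/Q_n$ lie in $Q_{n-1}/Q_n$. A finite group has as many real-valued irreducible characters as real classes, so $Q/Q_n$ has at most $2^{d(Q)}$ such characters, for every $n$.
\qed

\section{Proof of Theorem C}

Let $Q$ be the group of maps $x\mapsto\lambda x+\mu$ of $\Z_p$ with $\lambda\in1+p\Z_p$ and $\mu\in\Z_p$. This is a metabelian pro-$p$ group of finite rank. We shall construct a finitely presented group mapping onto the permutational wreath product $\Z_p[[\Z_p]]\rtimes Q$. In the discrete setting, Cornulier \cite{Cornulier} showed that a finitely presented permutational wreath product has only finitely many orbits on pairs. Here $Q$ has infinitely many, and we shall deal with almost all of them at once by means of infinite products.

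Let $G_0$ be the quotient of the free pro-$p$ product of $Q$ and $\langle a\rangle\cong\Z_p$ in which $a$ commutes with the stabiliser of $0$. This stabiliser is finitely generated, so $G_0$ is finitely presented. For $x\in\Z_p$ put $a_x=qaq^{-1}$, where $q\in Q$ is any element with $q(0)=x$. Then $a_x$ depends continuously on $x$, and $qa_xq^{-1}=a_{q(x)}$ for all $q\in Q$. For $1\le u\le p-1$ and $k\ge1$ define
$$c_{u,k}=[a_{p^{k-1}},\ a_{p^{k-1}+up^k}],\qquad \rho_{u,k}=c_{u,k}\,c_{u,k+1}\,c_{u,k+2}\cdots .$$
The products converge because $c_{u,k}\to[a_0,a_0]=1$ as $k\to\infty$. Let $G$ be the quotient of $G_0$ by the finitely many relations
\begin{equation}\label{rels}
[a_0,a_u]=1,\qquad\rho_{u,1}=1\qquad(1\le u\le p-1).
\end{equation}
Then $G$ is finitely presented, and $G=N\rtimes Q$ with $N=\langle a_x\mid x\in\Z_p\rangle$.

\begin{lemma}
$N'\le Z(N)$.
\end{lemma}

\begin{proof}
If $y-x\in up^k+p^{k+1}\Z_p$, then $(x,y)$ lies in the $Q$-orbit of $(0,up^k)$. So $[a_x,a_y]$ is conjugate in $G$ to $[a_0,a_u]$ if $k=0$, and to $c_{u,k}$ if $k\ge1$. We prove the following two statements by induction on $k\ge1$:

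(a) $[a_x,a_y]\in Z(N)$ whenever $x\not\equiv y\pmod{p^k}$;

(b) $\rho_{u,k}\in Z(N)$ for all $u$.

\noindent For $k=1$ they follow from (\ref{rels}). Assume them for $k$. For each coset $B$ of $p^k\Z_p$, let $N_B=\langle a_x\mid x\in B\rangle$; these subgroups generate $N$. If $B\neq\widetilde B$ then $[N_B,N_{\widetilde B}]\le Z(N)$ by (a). The three subgroups lemma then gives
\begin{equation}\label{three}
[N_B',N_{\widetilde B}]=1\qquad(B\neq\widetilde B).
\end{equation}
Let $B_0=p^k\Z_p$ and $B_1=p^{k-1}+p^k\Z_p$. Then $c_{u,k}\in N_{B_1}'$ and $\rho_{u,k+1}\in N_{B_0}'$. By (\ref{three}), $c_{u,k}$ centralises $N_B$ for every $B\neq B_1$. It also centralises $N_{B_1}$, by (b) and (\ref{three}), because $c_{u,k}=\rho_{u,k}\rho_{u,k+1}^{-1}$. So $c_{u,k}$ is central in $N$, and therefore so is $\rho_{u,k+1}$. As $Z(N)$ is normal in $G$, both statements hold for $k+1$.

By (a), all the commutators $[a_x,a_y]$ are central in $N$.
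\end{proof}

Let $Q(k)$ be the image of $Q$ in the symmetric group on $\Z/p^k$; it has order $p^{2k-1}$. Let $A_k$ be the permutation module over $\Z_p$ with basis $\Z/p^k$. Sending $a_x$ to the basis element $x+p^k\Z_p$ defines an epimorphism $G_0\to A_k\rtimes Q(k)$. It kills every $[a_x,a_y]$, so it factors through $G$. The preimage $M_k$ of $A_k$ in $G$ is normal of index $p^{2k-1}$ and maps onto $A_k\cong\Z_p^{p^k}$.
\qed

\section{Proof of Theorem D}

In this section all groups are discrete, and $K$ and $\sigma$ are as in Section \ref{s:HW}.

\subsection{The group}
Let $\OO$ be the ring obtained from $\F_3[x]$ by inverting the irreducible polynomials $x$, $x+1$, $x-1$ and $x^2+1$. They generate a group of units $T\cong\Z^4$, which spans $\OO$ over $\F_3$. Let $\VV$ consist of the four corresponding valuations of $\F_3(x)$ together with $v_\infty=-\deg$.

Let $X=\Hom_{\F_3}(\OO,\F_3)$, with its profinite topology. Each $b\in\OO$ defines a function $\ell_b:X\to\F_3$ by $\ell_b(\xi)=\xi(b)$. Let $P$ be the additive group of functions spanned by the constants, the $\ell_b$, and the pointwise products $\ell_b\ell_c$. Let $E$ be the group of locally constant functions $X\to K$.

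The group $T$ acts on functions on $X$ by $\phi^t(\xi)=\phi(\xi_t)$, where $\xi_t(b)=\xi(tb)$; thus $\ell_b^t=\ell_{tb}$. The group $P$ acts on $E$ by
$$e^f(\xi)=e(\xi)^{\sigma^{f(\xi)}} .$$
These actions are compatible, and we define
$$Q=P\rtimes T,\qquad\Gamma=E\rtimes Q .$$
Both $E$ and $Q$ are metabelian, so $\Gamma$ is soluble of derived length at most $4$. We identify $K$ with the constant functions in $E$, and $\sigma$ with the constant function $1$ in $P$.

For a finite-dimensional subspace $V\le\OO$, let $E_V$ consist of the elements of $E$ that depend only on $\xi|_V$. It is the direct product of copies $K_\eta$ of $K$, indexed by $\eta\in V^*$, and $E$ is the union of the $E_V$. If $V'=V\oplus\F_3t$, then each factor $K_\eta$ of $E_V$ is the diagonal in a product of three factors of $E_{V'}$, and its conjugate by $j\ell_t$ is $\Delta_j(K)$. So Lemma \ref{l:cube} and induction on $\dim V$ give
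\begin{equation}\label{gen}
E_V=\langle K^{\ell_b}\mid b\in V\rangle .
\end{equation}

\begin{lemma}\label{l:vb}
$\Gamma$ is residually finite, and it has subgroups of finite index with arbitrarily large first betti number.
\end{lemma}

\begin{proof}
For a non-zero ideal $I$ of $\OO$, the set $X_I=\{\xi\mid\xi(I)=0\}$ is finite and $T$-invariant. The group $Q$ acts on $K^{X_I}$ through a finite group of automorphisms $Q_I$, and restriction of functions gives an epimorphism $\Gamma\to K^{X_I}\rtimes Q_I$. The target contains $\Z^{3|X_I|}$ with finite index, and $|X_I|=|\OO/I|$ is unbounded.

Every finite-dimensional subspace of $\OO$ meets some $I$ trivially, so $\bigcup_IX_I$ is dense in $X$. Hence every non-trivial element of $\Gamma$ survives in $T$ or in one of the groups $K^{X_I}\rtimes Q_I$. All of these groups are residually finite.
\end{proof}

It remains to prove that $\Gamma$ is finitely presented.

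\subsection{A finitely presented cover}

\begin{lemma}
$Q$ is finitely presented.
\end{lemma}

\begin{proof}
Any four of the five elements of $\VV$ are linearly independent in $\Hom(T,\R)$. So the union $\mathcal C$ of the cones $\R_{\ge0}v+\R_{\ge0}v'$, with $v,v'\in\VV$, contains no pair $\pm\chi$ with $\chi\neq0$. The $T$-module $P$ is a quotient of $\F_3\oplus\OO\oplus(\OO\otimes_{\F_3}\OO)$. By Theorem \ref{t:BS}, it suffices to show that, for $\chi\notin\mathcal C$, each of the domains $R=\OO$ and $R=\OO\otimes_{\F_3}\OO$ is a finitely generated module over the subring $R_\chi$ spanned by the (diagonal) image of $T_\chi$.

Suppose not. As $R$ is a finitely generated ring, it is not integral over $R_\chi$. So its field of fractions has a valuation $w$, with values in some ordered abelian group, that is non-negative on $R_\chi$ but not on $R$. On each tensor factor $\OO$, either $w$ is a positive multiple of an element of $\VV$, or it is non-negative and hence vanishes on $T$. The first alternative occurs at least once. Thus the value of $w$ on the image of $t\in T$ is $v(t)\lambda+v'(t)\lambda'$, where $v,v'\in\VV$ and $\lambda,\lambda'\ge0$ are not both zero.

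Now $v$ and $v'$ are equal or independent, and $\chi$ is not in the cone that they span. So there is $t\in T$ with $\chi(t)>0$, $v(t)<0$ and $v'(t)<0$. Then $w$ is negative on an element of $R_\chi$, a contradiction.
\end{proof}

Let $L_n=\{b\in\OO\mid v(b)\ge-n\text{ for all }v\in\VV\}$, a finite-dimensional subspace, and put $C=L_2$. Let $P_C\le P$ be the finite subgroup spanned by the constants and by the $\ell_b$ and $\ell_b\ell_c$ with $b,c\in C$. Define
$$\widetilde\Gamma=\big(Q*_{P_C}(E_C\rtimes P_C)\big)\big/\langle\!\langle\,[K,T]\,\rangle\!\rangle .$$
This group is finitely presented, since $Q$ and $E_C\rtimes P_C$ are finitely presented and $K$ and $T$ are finitely generated. The natural map $\theta:\widetilde\Gamma\to\Gamma$ is onto, by (\ref{gen}). It is injective on $Q$ and on $E_C\rtimes P_C$, so we regard these as subgroups of $\widetilde\Gamma$. We shall prove that $\theta$ is an isomorphism. From now on all calculations take place in $\widetilde\Gamma$.

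For a subspace $V\le\OO$ put $N_V=\langle K^{\ell_b}\mid b\in V\rangle$, and write $N=N_\OO$. Then $N_V^t=N_{tV}$ for $t\in T$. By (\ref{gen}) we have $N_C=E_C$, and $\theta(N_V)=E_V$ whenever $V$ is finite-dimensional.

For $\e\in\F_3$, let $K_{1,\e}\le E_C$ consist of the functions that are constant on $\{\ell_1=\e\}$ and trivial elsewhere. For $t\in T$ define
$$K_{t,\e}=K_{1,\e}^t,\qquad N_{t,\e}=\langle K_{t,\e}^{\ell_b}\mid b\in\OO\rangle .$$
By conjugating the case $t=1$, we see that $K\le N_{\F_3t}=K_{t,0}\times K_{t,1}\times K_{t,2}$ and that $\ell_t-\e$ centralises $K_{t,\e}$. Moreover, $\theta(K_{t,\e})$ consists of the functions that are constant on $\{\ell_t=\e\}$ and trivial elsewhere.

Suppose that $V$ is finite-dimensional and that $\theta$ is injective on $N_V$, as it is for $V=C$. We then identify $N_V$ with $E_V=\prod_\eta K_\eta$. For $t\in T\cap V$, projecting (\ref{gen}) onto the product of the factors with $\eta(t)=\e$ shows that this product is generated by the $K_{t,\e}^{\ell_b}$ with $b\in V$. In particular,
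\begin{equation}\label{cell}
K_\eta\le N_{t,\eta(t)}\qquad(\eta\in V^*,\ t\in T\cap V).
\end{equation}

\subsection{Splitting $N$}
The induction in the next lemma is a variant of the one used by Baumslag \cite{Baumslag} and by Bieri and Strebel \cite{BS} for metabelian groups.

\begin{lemma}\label{l:prop}
For all $t\in T$, $\e\in\F_3$ and $b\in\OO$, the element $(\ell_t-\e)\ell_b$ of $P$ centralises $N_{t,\e}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $b\in\OO$ such that $(\ell_1-\e)\ell_b$ centralises $K_{1,\e}$ for all $\e$. This is a subspace, and it contains $C$ by the relations of $E_C\rtimes P_C$. Conjugating by $t$, and using the fact that $P$ is abelian, we see that
\begin{equation}\label{conj}
t^{-1}b\in S\ \Longrightarrow\ (\ell_t-\e)\ell_b\text{ centralises }N_{t,\e}\text{ for all }\e .
\end{equation}
So it suffices to show that $S=\OO$.

Consider the identities
$$1=(x+1)-x=\frac{x+1}{x}-\frac1x=\frac{x}{x+1}+\frac1{x+1}=\frac{x}{x-1}-\frac1{x-1}=\frac{x^2}{x^2+1}+\frac1{x^2+1}.$$
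For each $v\in\VV$, one of them has the form $1=t_1\pm t_2$ with $t_i\in T$, with $v(t_i)<0$, and with $t_i$ and $t_i^{-1}$ in $C$. We claim that
\begin{equation}\label{step}
t_1^{-1}b\in S\ \text{ and }\ t_2^{-1}b\in S\ \Longrightarrow\ b\in S .
\end{equation}
Indeed, let $\eta\in C^*$. By (\ref{cell}) and (\ref{conj}), both of the elements $(\ell_{t_i}-\eta(t_i))\ell_b$ centralise $K_\eta$. Hence so does their sum or difference $(\ell_1-\eta(1))\ell_b$. As $K_{1,\e}$ lies in the product of the $K_\eta$ with $\eta(1)=\e$, the claim follows.

Now suppose that $L_n\subseteq S$ for some $n\ge2$. By partial fractions, $L_{n+1}$ is spanned by elements $b\in L_{n+1}$ that have no pole except possibly at a single $v\in\VV$. Take such a $b$, and the identity belonging to $v$. Then $v(t_i^{-1}b)\ge-n$, and $v'(t_i^{-1}b)\ge-2$ for the other $v'\in\VV$. So $t_i^{-1}b\in L_n$, and $b\in S$ by (\ref{step}). By induction, $S$ contains $\bigcup_nL_n=\OO$.
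\end{proof}

\begin{lemma}\label{l:central}
For each $t\in T$, the subgroups $N_{t,0},N_{t,1},N_{t,2}$ commute with one another and generate $N$. Moreover, $N$ is normal in $\widetilde\Gamma$ and $\widetilde\Gamma=NQ$.
\end{lemma}

\begin{proof}
They generate $N$ because $K\le K_{t,0}K_{t,1}K_{t,2}\le N$. Given $\e\ne\e'$ and $b,b'\in\OO$, consider the element
$$f=\ell_b+\frac{\ell_t-\e}{\e'-\e}\,\ell_{b'-b}=\ell_{b'}+\frac{\ell_t-\e'}{\e'-\e}\,\ell_{b'-b}$$
of $P$. By Lemma \ref{l:prop}, it acts as $\ell_b$ on $K_{t,\e}$ and as $\ell_{b'}$ on $K_{t,\e'}$. Conjugating $[K_{t,\e},K_{t,\e'}]=1$ by $f$ gives $[K_{t,\e}^{\ell_b},K_{t,\e'}^{\ell_{b'}}]=1$. This proves the first assertion.

Clearly $N$ is normalised by $T$, by $\sigma$ and by the $\ell_b$. By Lemma \ref{l:prop}, $\ell_t\ell_b$ acts on $N_{t,\e}$ as $\e\ell_b$ does, so it too normalises $N$. As $T$ spans $\OO$, these elements generate $Q$. Finally, $\widetilde\Gamma$ is generated by $Q$ and $E_C\le N$.
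\end{proof}

\subsection{The cover is an isomorphism}

\begin{lemma}\label{l:inj}
If $V$ is spanned by a finite subset of $T$, then $\theta$ is injective on $N_V$.
\end{lemma}

\begin{proof}
This is clear for $V=0$. Assume it for $V$, and let $V'=V\oplus\F_3t$ with $t\in T$. Write $N_V=\prod_{\eta\in V^*}K_\eta$. Then $N_{V'}$ is generated by the subgroups
$$M(\eta)=\langle K_\eta^{j\ell_t}\mid j\in\F_3\rangle .$$
By (\ref{cell}), $M(\eta)\le N_{s,\eta(s)}$ for every $s\in T\cap V$. Distinct elements of $V^*$ differ at some such $s$, so the $M(\eta)$ commute with one another, by Lemma \ref{l:central}. By Lemma \ref{l:cube}, $\theta$ maps $M(\eta)$ onto the product $K^3$ of the three factors of $E_{V'}$ that lie above $\eta$. So it is enough to fix $\eta$ and show that the kernel $Z$ of the map from $M=M(\eta)$ to $K^3$ is trivial.

Identify $K_\eta$ with $K$. If $y=\prod_ik_i^{j_i\ell_t}\in M$ with $k_i\in K_\eta$, then
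$$\theta(y)=(y_0,y_1,y_2),\qquad\text{where } y_\e=\prod_ik_i^{\sigma^{j_i\e}}\in K_\eta .$$
The subgroup $N_{t,\e}$ is normal in $N$ and is centralised by $\ell_t-\e$. Therefore $k_i^{j_i\ell_t}$ and $k_i^{\sigma^{j_i\e}}$ induce the same automorphism of $N_{t,\e}$, and hence so do $y$ and $y_\e$. Thus
\begin{equation}\label{act}
y_\e=1\ \Longrightarrow\ y\text{ centralises }N_{t,\e}.
\end{equation}
In particular, $Z\le Z(N)$.

Let $M_\e\le M$ be the preimage of the factor of $K^3$ with index $\e$. Take $y\in M_\e$ and write $y=n_0n_1n_2$ with $n_\delta\in N_{t,\delta}$. For $\delta\neq\e$, the element $n_\delta$ centralises $N_{t,\delta}$ by (\ref{act}), so $n_\delta\in Z(N)$. Hence $M_\e\le N_{t,\e}Z(N)$. It follows that $M_0,M_1,M_2$ commute with one another, and so $M'=M_0'M_1'M_2'$.

Each $M_\e$ is a central extension of $K$ by $Z$. The five-term sequence in homology contains the exact sequence $H_2(K,\Z)\to Z\to M_\e/M_\e'$, so $Z\cap M_\e'=1$ by (\ref{H2}). Since the $M_\e'$ map into different factors of $K^3$, we conclude that $Z\cap M'=1$.

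On the other hand, $M$ is generated by three copies of $K$, so $M/M'$ has order at most $|K/K'|^3$. The epimorphism $M/M'\to(K/K')^3$ is therefore injective, which means that $Z\le M'$. Hence $Z=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{D}.}
The group $N$ is the directed union of the subgroups $N_V$ of Lemma \ref{l:inj}, so $\theta$ maps $N$ isomorphically onto $E$. Since $\widetilde\Gamma=NQ$ and $\Gamma=E\rtimes Q$, the map $\theta$ is an isomorphism. Thus $\Gamma$ is finitely presented, and Lemma \ref{l:vb} completes the proof.
\qed

\end{document}
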